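# The discrete Hilbert transform on separated sets: sharp $\ell^p$ bounds, transference, and failure of the weak-type conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bañuelos and Kwaśnicki proved that the discrete Hilbert transform on $\mathbb Z$ has the same $\ell^p$ norm as the Hilbert transform on $\mathbb R$. We prove the same bound on every $1$-separated subset of $\mathbb R$ and determine the sets for which the norms are equal. This is the sharp $\ell^p$ form of the Montgomery–Vaughan inequality. More generally, every integral inequality of power growth for the pair $(f,Hf)$ that is convex in $Hf$ transfers to separated sets without loss. In contrast, the sharp weak-type $(1,1)$ inequality does not transfer even to $\mathbb Z$. This disproves a conjecture of Bañuelos and Kwaśnicki.

## 1. Introduction

Throughout, $1<p<\infty$, $p^*=\max\{p,p/(p-1)\}$ and $C_p=\cot(\pi/(2p^*))$. By Pichorides' theorem [P], the Hilbert transform
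$$Hf(x)=\frac1\pi\,\mathrm{p.v.}\!\int_{\mathbb R}\frac{f(t)}{x-t}\,dt$$
has norm $C_p$ on real or complex $L^p(\mathbb R)$.

A set $\Lambda\subset\mathbb R$ is *$\delta$-separated* if distinct points of $\Lambda$ are at distance at least $\delta>0$. For $a\in\ell^p(\Lambda)$ put
$$(\mathcal H_\Lambda a)_\lambda=\frac1\pi\sum_{\mu\in\Lambda\setminus\{\lambda\}}\frac{a_\mu}{\lambda-\mu}.$$
The series converges absolutely by Hölder's inequality. The discrete Hilbert transform is $\mathcal H=\mathcal H_{\mathbb Z}$.

We also consider three other convolution operators on $\mathbb Z$:

- the Riesz–Titchmarsh transform $\mathcal R$, with kernel $1/(\pi(n+\frac12))$;
- the Kak transform $\mathcal K$, with kernel $2/(\pi n)$ for odd $n$ and $0$ for even $n$;
- the Arcozzi–Domelevo–Petermichl transform $\mathcal A$, with kernel $n/(\pi(n^2-\frac14))$.

### Known results

**On the integers.** Bañuelos and Kwaśnicki [BK1] proved $\|\mathcal H\|_p\le C_p$. The reverse inequality was already known; see [La].

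Osękowski and Yaroslavtsev [OY] extended this to Banach-valued inequalities of the form $\sum\Psi((\mathcal Ha)_n)\le C\sum\Phi(a_n)$, with $\Phi,\Psi$ convex and $\Phi$ symmetric. Ding, Grafakos and Zhu [DGZ] conjectured that $\|\alpha I+\beta\mathcal H\|_p=\|\alpha I+\beta H\|_p$ for real $\alpha,\beta$.

The equality $\|\mathcal R\|_p=C_p$ was proved in [BK2] for even $p$ and their conjugates. Long [Lo] recently proved it for all $p$. He also found the norms of all the shifted transforms with kernel $\sin(\pi t)/(\pi(n+t))$.

**On separated sets.** Montgomery and Vaughan [MV] proved $\|\mathcal H_\Lambda\|_2\le1/\delta$ for every $\delta$-separated set. To my knowledge, the sharp constant for separated sets has not been obtained for $p\ne2$.

**Weak type.** Davis [D] showed that the weak-type $(1,1)$ constant of $H$ on real functions is
$$D=\frac{\pi^2}{8G}=1.34688\ldots,\qquad G=\sum_{j\ge0}\frac{(-1)^j}{(2j+1)^2}.$$
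Bañuelos, Hormozi and Volberg [BHV] recently proved that each Riesz transform on $\mathbb R^n$ has the same constant.

Let $W(T)$ be the least constant such that
$$t\,\#\{n:|(Ta)_n|>t\}\le W(T)\|a\|_1$$
for all real $a\in\ell^1(\mathbb Z)$ and all $t>0$. In [BK1, §2.4] it is shown that $W(\mathcal H)\ge D$. It is conjectured there that $W(T)=D$ for each of $\mathcal H,\mathcal R,\mathcal K,\mathcal A$.

### New results

The first theorem contains both the main theorem of [BK1] (the case $\Lambda=\mathbb Z$) and the inequality of [MV] stated above (the case $p=2$).

**Theorem 1.** *For every $\delta$-separated set $\Lambda\subset\mathbb R$ and every $1<p<\infty$,*
$$\|\mathcal H_\Lambda\|_{\ell^p\to\ell^p}\le\frac1\delta\cot\frac{\pi}{2p^*}.$$
*Equality holds if and only if $\Lambda$ has the following property:*

$(*)$ *for every $N\ge1$ and $\eta>0$ there are points $\lambda_0<\dots<\lambda_N$ in $\Lambda$ with $\lambda_N-\lambda_0<N\delta+\eta$.*

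The second theorem transfers inequalities in which the function and its transform appear jointly. Even on $\mathbb Z$, these go beyond the inequalities treated in [OY].

**Theorem 2.** *Let $X$ be a finite-dimensional real normed space. Let $F:X\times X\to\mathbb R$ be continuous and convex in its second variable, with*
$$|F(u,v)|\le C(\|u\|^p+\|v\|^p).\tag{1}$$
*The following are equivalent.*

(i) *$\int_{\mathbb R}F(f,Hf)\,dx\le0$ for all $f\in L^p(\mathbb R;X)$.*

(ii) *$\sum_{\lambda\in\Lambda}F(a_\lambda,(\mathcal H_\Lambda a)_\lambda)\le0$ for all $1$-separated $\Lambda$ and all $a\in\ell^p(\Lambda;X)$.*

(iii) *The inequality in* (ii) *holds for $\Lambda=\mathbb Z$.*

**Corollary 3.** *Let $X$ be a complex Banach space such that $H$ is bounded on $L^p(\mathbb R;X)$. For all $\alpha,\beta\in\mathbb C$ and every $1$-separated $\Lambda$,*
$$\|\alpha I+\beta\mathcal H_\Lambda\|_{\ell^p(\Lambda;X)}\le\|\alpha I+\beta H\|_{L^p(\mathbb R;X)},$$
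*with equality for $\Lambda=\mathbb Z$. In particular, for $X=\mathbb C$,*
$$\big\|\tfrac12(I+i\mathcal H_\Lambda)\big\|_p\le\frac1{\sin(\pi/p)},\tag{2}$$
*and for real $\alpha,\beta$,*
$$\|\alpha I+\beta\mathcal H_\Lambda\|_p^p\le\max_\theta\frac{|\alpha\cos\theta+\beta\sin\theta|^p+|\alpha\cos(\theta+\frac\pi p)+\beta\sin(\theta+\frac\pi p)|^p}{|\cos\theta|^p+|\cos(\theta+\frac\pi p)|^p}.\tag{3}$$
*Both are equalities for $\Lambda=\mathbb Z$.*

The case $\Lambda=\mathbb Z$ of (3) is the conjecture of [DGZ]. That case can also be deduced from [Lo]: the operator $\cos(\pi t)I+\sin(\pi t)\mathcal H$ is the shifted transform followed by convolution with the probability sequence $\sin^2(\pi t)/(\pi^2(n-t)^2)$. Our proofs do not use [Lo], and they do not recover its theorem on $\mathcal R$.

The weak-type inequality is not convex in $Hf$, and it does not transfer.

**Theorem 4.** *The weak-type conjecture of* [BK1] *is false for all four operators. More precisely,*
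$$W(\mathcal H)\ge\frac{\pi^2}{8G-2\operatorname{sech}^2\pi}>1.349,\qquad W(\mathcal A)\ge\frac{\pi^2}{8G-2\operatorname{sech}^2(\pi/\sqrt2)}>1.363,$$
*and $W(\mathcal K)\ge W(\mathcal R)\ge\sqrt2$.*

We do not determine the exact values of these four constants.

## 2. A factorization, and the proof of Theorem 1

For $y>0$ let
$$p_y(x)=\frac{y}{\pi(x^2+y^2)},\qquad q_y(x)=\frac{x}{\pi(x^2+y^2)},\qquad P_yf=p_y*f.$$
We use the standard identities $P_yP_{y'}=P_{y+y'}$ and $q_y*f=P_yHf=HP_yf$ on $L^p$. Put $\tau(x)=\max\{1-|x|,0\}$.

Let $Y_1,Y_2$ be independent random variables with the logistic density $\frac\pi2\operatorname{sech}^2(\pi y)$, whose characteristic function is $(t/2)/\sinh(t/2)$. Set $Y=Y_1+Y_2$. Let $\nu$ be the law of $|Y|$, a probability measure on $(0,\infty)$.

**Lemma 5.** *We have*
$$\int_0^\infty(\tau*q_y)(x)\,d\nu(y)=\begin{cases}1/(\pi x),&|x|\ge1,\\0,&x=0.\end{cases}$$

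*Proof.* Each $\tau*q_y$ is odd, so it suffices to consider $x\ge1$. For $t>0$,
$$\int_{-1}^1\tau(s)e^{ts}\,ds=\Big(\frac{\sinh(t/2)}{t/2}\Big)^2,\qquad\mathbb E\,e^{-itY}=\Big(\frac{t/2}{\sinh(t/2)}\Big)^2.$$
The product of these two quantities is $1$. Hence, for $x>1$,
$$\mathbb E\int_{-1}^1\frac{\tau(s)\,ds}{x-s+iY}=\int_0^\infty e^{-tx}\Big(\int_{-1}^1\tau(s)e^{ts}\,ds\Big)\mathbb E\,e^{-itY}\,dt=\frac1x.$$
Fubini's theorem applies because $x-s\ge x-1>0$.

For $x\ge1$, the integrand on the left has modulus at most $\tau(s)/(1-s)\le1$. The identity therefore extends to $x=1$ by dominated convergence. Taking real parts and dividing by $\pi$ proves the lemma. ∎

The cancellation between a uniform variable and an imaginary logistic variable is classical in the theory of Bernoulli polynomials. On the Fourier side, Lemma 5 is a formula for Beurling's extremal function, which underlies Selberg's proof of the Montgomery–Vaughan inequality; see [V]. What allows us to treat $p\ne2$ is that the formula is an *average* of conjugate Poisson kernels.

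Now let $\Lambda$ be $1$-separated. The intervals $I_\lambda=(\lambda-\frac12,\lambda+\frac12)$ are disjoint; let $S$ be their union. To a finitely supported sequence $a$, scalar or vector-valued, associate the step function
$$f=\sum_{\mu\in\Lambda}a_\mu\mathbf 1_{I_\mu},\qquad\|f\|_p=\|a\|_p.\tag{4}$$
Since $\int_{I_\lambda}q_y*\mathbf 1_{I_\mu}\,dx=(\tau*q_y)(\lambda-\mu)$, Lemma 5 gives the exact formula
$$(\mathcal H_\Lambda a)_\lambda=\int_0^\infty\!\!\int_{I_\lambda}P_yHf(x)\,dx\,d\nu(y).\tag{5}$$

*Proof of Theorem 1.* By scaling we may take $\delta=1$.

**The bound.** By density we may assume that $a$ is finitely supported. By (5) and the inequalities of Minkowski and Jensen,
$$\|\mathcal H_\Lambda a\|_p\le\int_0^\infty\big\|\mathbf 1_SP_{y/2}\,H\,P_{y/2}(\mathbf 1_Sf)\big\|_p\,d\nu(y).$$
Let $\rho(y)=\sup_xP_{y/2}\mathbf 1_S(x)\le1$.

The operator $g\mapsto P_{y/2}(\mathbf 1_Sg)$ has norm at most $1$ on $L^1$ and at most $\rho(y)$ on $L^\infty$. Its norm on $L^p$ is therefore at most $\rho(y)^{1-1/p}$. By duality, $g\mapsto\mathbf 1_SP_{y/2}g$ has norm at most $\rho(y)^{1/p}$ on $L^p$. Consequently
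$$\|\mathcal H_\Lambda\|_p\le C_p\int_0^\infty\rho(y)\,d\nu(y)\le C_p.\tag{6}$$

**If $(*)$ fails, the inequality is strict.** There are then $N\ge1$ and $0<\eta\le1$ such that any $N+1$ points of $\Lambda$ span a length at least $N+\eta$. Let $J$ be any interval of length $N+1$.

If at most $N$ of the intervals $I_\lambda$ meet $J$, then $|J\setminus S|\ge1$. Otherwise $N+1$ consecutive ones meet $J$. The gaps between them lie in $J$ and have total length at least $\eta$.

In both cases $|J\setminus S|\ge\eta$. Taking $J$ centred at an arbitrary point $x$ gives
$$\rho(y)\le1-\eta\,p_{y/2}\big(\tfrac{N+1}2\big)<1\qquad(y>0).$$
By (6), $\|\mathcal H_\Lambda\|_p<C_p$.

**If $(*)$ holds, there is equality.** The points in $(*)$ satisfy $0\le\lambda_j-\lambda_0-j<\eta$. Thus each finite section of the matrix of $\mathcal H$ is a limit of principal submatrices of $\mathcal H_\Lambda$. Hence $\|\mathcal H_\Lambda\|_p\ge\|\mathcal H\|_p\ge C_p$. The last inequality is the known lower bound [La], and it also follows from the implication (iii)⇒(i) proved below. ∎

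## 3. Proof of Theorem 2 and Corollary 3

We begin with two consequences of (1).

First, over any measure space, the functional $(f,g)\mapsto\int F(f,g)$ is continuous on $L^p\times L^p$. Indeed, every convergent sequence in $L^p$ has a subsequence that converges almost everywhere and has an $L^p$ majorant.

Second, $F(0,0)=0$, so convexity gives $F(0,v)\ge t^{-1}F(0,tv)\ge-Ct^{p-1}\|v\|^p$ for $0<t<1$. Letting $t\to0$ yields
$$F(0,v)\ge0\qquad(v\in X).\tag{7}$$

Let $m$ be normalized Lebesgue measure on $\mathbb T=\mathbb R/2\pi\mathbb Z$. The next lemma adds a rapidly oscillating variable, a device familiar from Bourgain's work [B].

**Lemma 6.** *Assume* (i). *Let $\Phi\in L^p(\mathbb R\times\mathbb T;X)$ be even in $\theta$, and put $g(x)=\int\Phi(x,\theta)\,dm(\theta)$. Then*
$$\iint F\big(\Phi(x,\theta),Hg(x)\big)\,dm(\theta)\,dx\le0.$$

*Proof.* The left side is continuous in $\Phi\in L^p$. By density we may assume that
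$$\Phi(x,\theta)=g(x)+\sum_{k=1}^dg_k(x)\cos k\theta,$$
where $g$ and the $g_k$ are Schwartz functions with compactly supported Fourier transforms. Put $\Psi(x,\theta)=\sum_{k=1}^dg_k(x)\sin k\theta$.

If $N$ is so large that all these supports lie in $(-N,N)$, then
$$H[\Phi(\cdot,N\cdot)](x)=Hg(x)+\Psi(x,Nx).$$
Thus (i) gives $\int V(x,Nx)\,dx\le0$, where
$$V(x,\theta)=F\big(\Phi(x,\theta),Hg(x)+\Psi(x,\theta)\big).$$
The function $V$ is continuous and periodic in $\theta$. By (1), it is bounded in modulus by an integrable function of $x$ alone. Letting $N\to\infty$ therefore gives $\iint V\,dm\,dx\le0$.

Since $\Phi$ is even and $\Psi$ is odd in $\theta$, convexity gives
$$F\big(\Phi(x,\theta),Hg(x)\big)\le\tfrac12\big(V(x,\theta)+V(x,-\theta)\big).$$
Integrating proves the lemma. ∎

**Lemma 7.** *Assume* (i). *Then $\int_{\mathbb R}F(f,P_yHf)\,dx\le0$ for all $y>0$ and all $f\in L^p(\mathbb R;X)$.*

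*Proof.* Put $h=y/2$. Under $m$, the variable $h\cot|\theta|$, with $-\pi<\theta<\pi$, has density $p_h$. Apply Lemma 6 to $\Phi(x,\theta)=f(x+h\cot|\theta|)$, for which $g=P_hf$. A translation in $x$ and Jensen's inequality give
$$\begin{aligned}0&\ge\iint F\big(f(x+t),Hg(x)\big)\,p_h(t)\,dt\,dx\\&=\iint F\big(f(x),Hg(x-t)\big)\,p_h(t)\,dt\,dx\\&\ge\int F(f,P_hHg)\,dx.\end{aligned}$$
Finally, $P_hHg=P_yHf$. ∎

*Proof of Theorem 2.* **(i)⇒(ii).** By Theorem 1, applied to each coordinate, $\mathcal H_\Lambda$ is bounded on $\ell^p(\Lambda;X)$. So we may assume that $a$ is finitely supported.

Define $f$ by (4). Since $f=0$ off $S$, Lemma 7 and (7) give
$$\sum_{\lambda\in\Lambda}\int_{I_\lambda}F\big(a_\lambda,P_yHf(x)\big)\,dx\le0\qquad(y>0).$$
Integrate this against $\nu$. Everything converges absolutely, by (1) and the bound $\|P_yHf\|_p\le\|Hf\|_p$.

For each $\lambda$, the measure $dx\,d\nu(y)$ is a probability measure on $I_\lambda\times(0,\infty)$. By (5) and Jensen's inequality,
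$$F\big(a_\lambda,(\mathcal H_\Lambda a)_\lambda\big)\le\int_0^\infty\!\!\int_{I_\lambda}F\big(a_\lambda,P_yHf(x)\big)\,dx\,d\nu(y).$$
Summing over $\lambda$ proves (ii).

**(ii)⇒(iii)** is immediate.

**(iii)⇒(i).** This is the usual Riemann sum argument, as in [La]. It suffices to take $f\in C_c^\infty(\mathbb R;X)$, supported in $[-R,R]$ say. For $0<\varepsilon\le1$ put
$$H_\varepsilon f(x)=\frac1\pi\sum_{k\ge1}\frac{f(x-\varepsilon k)-f(x+\varepsilon k)}k.$$
Apply (iii) to $a_n=f(x+\varepsilon n)$ and integrate over $0\le x<\varepsilon$. This gives $\int F(f,H_\varepsilon f)\,dx\le0$.

As $\varepsilon\to0$, we have $H_\varepsilon f\to Hf$ pointwise. The sum has $O(1/\varepsilon)$ nonzero terms. Each is $O(\varepsilon)$ if $|x|\le2R$, and $O(\varepsilon/|x|)$ if $|x|>2R$. Thus $\|H_\varepsilon f(x)\|\le C_f/(1+|x|)$ uniformly in $\varepsilon$, and dominated convergence proves (i). ∎

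*Proof of Corollary 3.* Apply Theorem 2 to
$$F(u,v)=\|\alpha u+\beta v\|^p-K^p\|u\|^p,\qquad K\ge0,$$
on each finite-dimensional complex subspace of $X$, regarded as a real space. Sequences and functions with finite-dimensional range are dense in $\ell^p(\Lambda;X)$ and $L^p(\mathbb R;X)$, respectively. This proves the inequality, and equality for $\Lambda=\mathbb Z$.

The right side of (2) is the norm of $\frac12(I+iH)$ on $L^p(\mathbb R)$, by Hollenbeck and Verbitsky [HV]. The right side of (3) is $\|\alpha I+\beta H\|_p^p$, by Hollenbeck, Kalton and Verbitsky [HKV]. ∎

## 4. Proof of Theorem 4

The idea for $\mathcal H$ and $\mathcal A$ is as follows. On $\mathbb Z$ there are bounded, rapidly oscillating sequences whose transforms have constant modulus. Where a slowly varying sequence is already large, we can add such an oscillation without changing any signs. This costs nothing in average absolute value, but it can enlarge the level set of the transform.

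### Step 1. Periodic sequences

Let $T\in\{\mathcal H,\mathcal A,\mathcal R\}$ have kernel $(k_j)$. Let $a$ be a real $N$-periodic sequence with mean zero. Both tails of the kernel are monotone and of size $O(1/|j|)$. By summation by parts, the series $(Ta)_n=\sum_jk_ja_{n-j}$ converges, and its tails over $j>r$ and over $j<-r$ are $O(1/r)$, uniformly in $n$.

Hence $T(a\mathbf 1_{[-M,M]})$ differs from $Ta$ by $O(M^{-1/2})$ on $|n|\le M-\sqrt M$. The sequence $Ta$ takes only finitely many values. Apply the definition of $W(T)$ to $a\mathbf 1_{[-M,M]}$, divide by $2M$ and let $M\to\infty$. We obtain
$$\frac tN\,\#\{0\le n<N:|(Ta)_n|>t\}\le\frac{W(T)}N\sum_{n=0}^{N-1}|a_n|.\tag{8}$$

For $0<|\xi|<\pi$, the operator $T$ multiplies $e^{in\xi}$ by $-i\operatorname{sgn}(\xi)\,\sigma_T(\xi)$. Standard Fourier series give
$$\sigma_{\mathcal H}(\xi)=1-\frac{|\xi|}\pi,\qquad\sigma_{\mathcal A}(\xi)=\cos\frac\xi2,\qquad\sigma_{\mathcal R}(\xi)=e^{i\xi/2}.$$

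### Step 2. The operators $\mathcal R$ and $\mathcal K$

Take $a_n=\cos(\pi n/2)$. The mean of $|a_n|$ is $1/2$, while
$$(\mathcal Ra)_n=\sin\Big(\frac{\pi n}2+\frac\pi4\Big)=\pm\frac1{\sqrt2}$$
for every $n$. Letting $t\uparrow1/\sqrt2$ in (8) gives $W(\mathcal R)\ge\sqrt2$.

If $b_{2n}=a_n$ and $b_{2n+1}=0$, with $a\in\ell^1$, then $(\mathcal Kb)_{2n+1}=(\mathcal Ra)_n$. Thus $W(\mathcal K)\ge W(\mathcal R)$.

### Step 3. An inequality on the circle

From now on $T$ is $\mathcal H$ or $\mathcal A$, and $s=\sigma_T(\pi/2)$. Thus $s=1/2$ or $s=1/\sqrt2$, respectively. Write $\tilde u$ for the conjugate function of $u$ on $\mathbb T$.

**Lemma 8.** *For real $u,w\in L^2(\mathbb T)$ with $\int u\,dm=0$, and for $t>0$,*
$$t\;m\big\{\,\big||\tilde u|-s|w|\big|>t\,\big\}\le W(T)\int\max\{|u|,|w|\}\,dm.\tag{9}$$

*Proof.* First let $u$ and $w$ be trigonometric polynomials. Put
$$\chi_n=\sqrt2\cos\Big(\frac{\pi n}2-\frac\pi4\Big),\qquad\chi_n'=\sqrt2\sin\Big(\frac{\pi n}2-\frac\pi4\Big).$$
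These sequences are $4$-periodic, with values $(1,1,-1,-1)$ and $(-1,1,1,-1)$.

Let $N$ be a large multiple of $4$, let $\theta_n=2\pi n/N$, and define
$$a_n=u(\theta_n)+\chi_nw(\theta_n).$$
This sequence is $N$-periodic with mean zero.

As $N\to\infty$, the frequencies of the first term are nonzero and tend to $0$, where $\sigma_T=1$. Those of the second term tend to $\pm\pi/2$, where $\sigma_T=s$. So, uniformly in $n$,
$$(Ta)_n=\tilde u(\theta_n)+s\chi'_nw(\theta_n)+o(1).$$
In particular, $|(Ta)_n|\ge\big||\tilde u(\theta_n)|-s|w(\theta_n)|\big|-o(1)$.

For each $t'>t$ the set $\{||\tilde u|-s|w||>t'\}$ is open, and the points $\theta_n$ equidistribute. Letting $t'\downarrow t$, we see that the lower limit of the left side of (8) is at least the left side of (9).

On the other hand, summing separately over the residue classes modulo $4$ gives
$$\frac1N\sum_{n=0}^{N-1}|a_n|\longrightarrow\int\frac{|u+w|+|u-w|}2\,dm=\int\max\{|u|,|w|\}\,dm.$$
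This proves (9) for polynomials.

In general, approximate $u$ and $w$ in $L^2$ by their Fourier partial sums $u_j$ and $w_j$. Pass to a subsequence along which $\tilde u_j\to\tilde u$ and $w_j\to w$ almost everywhere, and apply Fatou's lemma. ∎

### Step 4. The counterexample

Choose $\gamma\in(0,\pi/2)$ by
$$\cos\gamma=\tanh\frac\pi{2s},\qquad\text{so that}\qquad\sin\gamma=\operatorname{sech}\frac\pi{2s}.$$
We use the classical series
$$\sum_{k\ge1\text{ odd}}\frac{\cos kx}k=\frac12\log\Big|\cot\frac x2\Big|,\qquad\sum_{k\ge1\text{ odd}}\frac{\sin kx}k=\frac\pi4\operatorname{sgn}\sin x.\tag{10}$$
Define
$$u(\theta)=\frac4\pi\sum_{k\ge1\text{ odd}}\frac{\cos k\gamma\,\cos k\theta}k=\frac1\pi\log\left|\frac{\cos\gamma+\cos\theta}{\cos\gamma-\cos\theta}\right|.$$
Then $u\in L^2(\mathbb T)$ has mean zero, and
$$\tilde u(\theta)=\tfrac12\big(\operatorname{sgn}\sin(\theta+\gamma)+\operatorname{sgn}\sin(\theta-\gamma)\big).$$

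Let $\Gamma=\{\theta:|\cos\theta|>\cos\gamma\}$. We have $\tilde u=0$ on $\Gamma$, and $|\tilde u|=1$ almost everywhere off $\Gamma$. On $\Gamma$,
$$|u(\theta)|=\frac1\pi\log\frac{|\cos\theta|+\cos\gamma}{|\cos\theta|-\cos\gamma}\ge\frac1\pi\log\frac{1+\cos\gamma}{1-\cos\gamma}=\frac1s.$$

Take $w=s^{-1}\mathbf 1_\Gamma$. Then, almost everywhere,
$$\big||\tilde u|-s|w|\big|=1\qquad\text{and}\qquad\max\{|u|,|w|\}=|u|.$$
Letting $t\uparrow1$ in (9) yields
$$W(T)\ge\Big(\int|u|\,dm\Big)^{-1}.\tag{11}$$

It remains to estimate this integral. Almost everywhere, the sign of $u$ is
$$\operatorname{sgn}\cos\theta=\frac4\pi\sum_{j\ge0}\frac{(-1)^j\cos((2j+1)\theta)}{2j+1}.$$
By Parseval's identity, $\int|u|\,dm=L(\gamma)$, where
$$L(x)=\frac8{\pi^2}\sum_{j\ge0}\frac{(-1)^j\cos((2j+1)x)}{(2j+1)^2}.$$
We have $L(0)=8G/\pi^2$. The differentiated series converges uniformly on $[0,\gamma]$. By the first identity in (10), evaluated at $\pi/2-x$,
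$$L'(x)=-\frac4{\pi^2}\log\cot\Big(\frac\pi4-\frac x2\Big)=-\frac4{\pi^2}\int_0^x\sec r\,dr\le-\frac{4x}{\pi^2}.$$
Since $\gamma\ge\sin\gamma$, it follows that
$$\int|u|\,dm\le\frac{8G-2\gamma^2}{\pi^2}\le\frac{8G-2\operatorname{sech}^2(\pi/(2s))}{\pi^2}.$$
Inserting this in (11), with $s=1/2$ and $s=1/\sqrt2$, gives the stated bounds for $\mathcal H$ and $\mathcal A$. Both are strictly larger than $D=\pi^2/(8G)$. ∎
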